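# Dense subgroups and the Fell topology of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Hernández and Uspenskij proved that a compact group has the same unitary dual, with the Fell topology, as each of its dense subgroups if and only if it is metrizable. We prove the "if" part for all locally compact groups with small invariant neighbourhoods, and the "only if" part for all σ-compact locally compact groups. Neither local compactness nor small invariant neighbourhoods can be dropped from the first result. We also characterize the precompact groups with discrete dual, and show that every infinite compact group has a proper dense subgroup with property (T).

## 1. Introduction

Groups are Hausdorff, and representations are unitary and strongly continuous. For a representation $\pi$ of $G$, let $P_\pi$ be the set of finite sums of functions $\langle\pi(\cdot)\xi,\xi\rangle$. The dual $\widehat G$ is the set of classes of irreducible representations. In the *Fell topology*, the basic neighbourhoods of $\pi$ are
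$$W(f_1,\dots,f_r;K;\varepsilon)=\{\sigma:\ \exists\, h_i\in P_\sigma\text{ with }\max_K|f_i-h_i|<\varepsilon\text{ for all }i\},$$
where $f_i\in P_\pi$, $K\subseteq G$ is compact, and $\varepsilon>0$.

If $G$ is dense in $H$, representations of $G$ extend uniquely to $H$, and restriction $\widehat H\to\widehat G$ is a continuous bijection. We say that $G$ *determines* $H$ if this map is a homeomorphism. The group $H$ is *determined* if every dense subgroup determines it. For compact $H$, a dense subgroup $G$ determines $H$ exactly when $\widehat G$ is discrete.

A group is *SIN* if its identity has a base of conjugation-invariant neighbourhoods. A group $G$ is *almost metrizable* if $G/C$ is metrizable for some compact subgroup $C$.

### Previous results

* Außenhofer [3] and Chasco [5] proved that metrizable abelian groups are determined. Determined compact abelian groups are metrizable. This was proved in [6] under CH and in [12] in ZFC; see also [7].
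* Lukács [14] proved an analogue of the Außenhofer–Chasco theorem for homomorphisms into a fixed compact Lie group. Ferrer and Hernández [9] studied a uniform version of the problem for compact groups.
* Ferrer, Hernández and Uspenskij [10, Theorems 4.1 and 5.2] proved that a compact group is determined if and only if it is metrizable.
* In [11] they strengthened the positive half: every dense almost metrizable subgroup of a compact group determines it.

To my knowledge, the last two are the strongest results on this problem for the Fell topology of non-abelian groups.

### New results

**Theorem A.** *Every dense almost metrizable subgroup of a locally compact SIN group determines it. In particular, every metrizable locally compact SIN group is determined.*

**Theorem B.** *Let $H$ be a non-metrizable σ-compact locally compact group. Then $H$ is not determined. Moreover, no dense subgroup whose compact subsets are all metrizable determines $H$.*

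Consequently, **a σ-compact locally compact SIN group is determined if and only if it is metrizable.** The theorems of [10, 11] quoted above are the compact cases of Theorems A and B. Theorem A also covers groups that are not of type I, and it applies at infinite-dimensional representations.

The next result shows that the Außenhofer–Chasco theorem fails for general metrizable groups, and that the hypotheses on the ambient group in Theorem A are needed. Here $\mathbb T$ is the circle and $F_2$ is the discrete free group of rank two.

**Theorem C.**

1. *If $H$ is a connected solvable Lie group, then $H\times\mathbb T$ is determined if and only if $H$ is abelian.*
2. *If $H$ is an almost connected locally compact group, then all closed subgroups of $H\times\mathbb T$ are determined if and only if $H$ is metrizable and SIN.*
3. *The Polish SIN group $F_2^{\mathbb N}\times\mathbb T$ is not determined.*

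The guiding question of [10] is which precompact groups have discrete dual. We give a criterion with no countability assumption.

**Theorem D.** *For a precompact group $G$ the following are equivalent.*

1. *$\widehat G$ is discrete.*
2. *$\widehat G$ has an isolated point.*
3. *There is a compact $K\subseteq G$ such that, for every non-trivial $\sigma\in\widehat G$, some probability measure $\mu_\sigma$ on $K$ satisfies $\|\sigma(\mu_\sigma)\|\le1/2$.*

Finally, we answer Questions 7.1 and 7.2(a) of [10].

**Theorem E.**

1. *Every infinite compact group has a dense σ-compact subgroup of Haar measure zero with property (T). In particular, non-compact precompact abelian groups with property (T) exist.*
2. *There is a topological group $G$ for which the topology of $\widehat G$ changes if single diagonal coefficients are used in place of their finite sums.*

We do not classify all determined locally compact groups, and we leave Question 7.2(b) of [10] open.

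## 2. Preliminaries

A *state* is a continuous positive-definite function $\varphi$ with $\varphi(e)=1$. It is a *state of* $\pi$ if it belongs to $P_\pi$. Write $(\pi_\varphi,\xi_\varphi)$ for its GNS representation and cyclic vector. The state is *pure* if $\pi_\varphi$ is irreducible. Put
$$\ell_\varphi(g)=\|\pi_\varphi(g)\xi_\varphi-\xi_\varphi\|=(2-2\operatorname{Re}\varphi(g))^{1/2}.$$
This is a length function: it is symmetric, subadditive and zero at $e$. Moreover,
$$|\varphi(x)-\varphi(y)|\le\ell_\varphi(y^{-1}x).\tag{1}$$

On a locally compact group, $m$ denotes left Haar measure and $(g\cdot f)(x)=f(g^{-1}x)$. If $f$ is a probability density, comparing $\xi_\varphi$ with $\pi_\varphi(f)\xi_\varphi$ gives
$$\ell_\varphi(g)\le2\int f\ell_\varphi\,dm+\|g\cdot f-f\|_1.\tag{2}$$

We use the following standard facts about a locally compact group $H$.

* **(F1)** If $H$ is σ-compact, every $G_\delta$-set containing $e$ contains a compact normal subgroup $N$ with $H/N$ second countable (Kakutani–Kodaira; see [13, 8.7]).
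* **(F2)** Every state is a limit, uniformly on compact sets, of convex combinations of pure states [8, 13.6.4].
* **(F3)** Every non-zero representation $\rho$ weakly contains an irreducible representation $\pi$. That is, each element of $P_\pi$ is a limit of elements of $P_\rho$, uniformly on compact sets [4, Appendix F].
* **(F4)** If $H$ is second countable, so is $\widehat H$ [8, 3.3.4 and §18.1].
* **(F5)** A compact group of weight at most $\omega_1$ is separable [10, Lemma 5.10].

Suppose $N$ is a compact normal subgroup of a topological group $H$. The quotient map takes compact sets to compact sets, and preimages of compact sets are compact. Hence $\widehat{H/N}$ is a topological subspace of $\widehat H$. Applying this also to preimages of dense subgroups of $H/N$ gives:

* **(F6)** If $H$ is determined, so is $H/N$.

## 3. Proof of Theorem A

Call a family $\mathcal R$ of representations *norm-equicontinuous* if
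$$\sup_{\sigma\in\mathcal R}\|\sigma(g)-I\|\to0\qquad(g\to e).$$
The following construction is in the spirit of the Banach–Dieudonné argument of [3, 5]. Averages over invariant neighbourhoods replace the characters used in [10].

**Proposition 3.1.** *Let $G$ be a dense almost metrizable subgroup of a locally compact SIN group $H$. Let $U$ be a neighbourhood of $e$ in $H$, and let $0<\delta<1$. There is a compact set $K\subseteq G\cap U$ containing $e$ such that*
$$\{\sigma\in\widehat H:\ \operatorname{Re}\varphi\ge\delta\text{ on }K\text{ for some state }\varphi\text{ of }\sigma\}$$
*is norm-equicontinuous.*

*Proof.* The group $G$ has a compact subgroup $C$ with a countable base of neighbourhoods in $G$ [2, Lemma 4.3.19]. Write this base as $(O_n\cap G)$, with $O_n$ open in $H$.

We have $\bigcap_nO_n=C$. Indeed, given $x\notin C$, choose an open $O\supseteq C$ with $x\notin\overline O$. For some $n$ we have $O_n\cap G\subseteq O$, and density gives $O_n\subseteq\overline O$.

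Choose open, relatively compact, conjugation-invariant neighbourhoods $V_n$ of $e$ with
$$V_1\subseteq U,\qquad\overline{V_{n+1}}\subseteq V_n\cap O_n.$$
Then $P=\bigcap_nV_n$ is a compact subset of $G$. By compactness, every open set containing $P$ contains some $V_n$.

Conjugation preserves normalized Haar measure on $V_n$. Schur's lemma therefore gives, for each $\sigma\in\widehat H$, a scalar $c_n(\sigma)$ with
$$\frac1{m(V_n)}\int_{V_n}\sigma(x)\,dm(x)=c_n(\sigma)I.$$
Thus $c_n(\sigma)$ is the average over $V_n$ of every state of $\sigma$. Multiplying the last equation by $\sigma(g)-I$ gives
$$|c_n(\sigma)|\,\|\sigma(g)-I\|\le\frac{m(gV_n\triangle V_n)}{m(V_n)}.$$
Hence each family $\mathcal R_n=\{\sigma:\operatorname{Re}c_n(\sigma)\ge\delta/2\}$ is norm-equicontinuous.

The set $G\cap V_n$ is dense in the compact set $\overline{V_n}$. So there is a finite $E_n\subseteq G\cap V_n$ such that, for each $x\in V_n$, some $y\in E_n$ satisfies
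$$\|\sigma(x)-\sigma(y)\|\le\delta/2\qquad\text{for all }\sigma\in\mathcal R_{n+1}.\tag{3}$$
Put $K=P\cup\bigcup_nE_n$. This set is compact, because every open set containing $P$ contains all but finitely many of its points.

Let $\varphi$ be a state of $\sigma\in\widehat H$ with $\operatorname{Re}\varphi\ge\delta$ on $K$. The open set $\{\operatorname{Re}\varphi>\delta/2\}$ contains $P$, so it contains some $V_n$. Thus $\sigma\in\mathcal R_n$ for some $n$.

If $\sigma\in\mathcal R_{j+1}$, then (3) gives $\operatorname{Re}\varphi\ge\delta/2$ on $V_j$, and so $\sigma\in\mathcal R_j$. By downward induction, $\sigma\in\mathcal R_1$. ∎

*Proof of Theorem A.* Fix $\pi\in\widehat H$ and a basic neighbourhood $W(f_1,\dots,f_r;Q;\varepsilon)$, with $Q\subseteq H$ compact.

Choose a state $\varphi$ of $\pi$, and apply Proposition 3.1 with $U=\{\operatorname{Re}\varphi>3/4\}$ and $\delta=2/5$. If $h\in P_\sigma$ is within $1/4$ of $\varphi$ on $K$, then $\operatorname{Re}h/h(e)\ge2/5$ on $K$. Therefore $\mathcal R=W(\varphi;K;1/4)$ is a norm-equicontinuous neighbourhood of $\pi$ in $\widehat G$.

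Given $\eta>0$, choose a finite $E\subseteq G$ containing $e$ such that, for each $x\in Q$, some $y\in E$ satisfies $\|\sigma(x)-\sigma(y)\|\le\eta$ for all $\sigma\in\mathcal R$. Suppose $\sigma\in\mathcal R$ and $h_i\in P_\sigma$ is within $\eta$ of $f_i$ on $E$. Then
$$\max_Q|f_i-h_i|\le\eta f_i(e)+\eta+\eta(f_i(e)+\eta).$$
For small $\eta$, the $\widehat G$-neighbourhood $\mathcal R\cap W(f_1,\dots,f_r;E;\eta)$ of $\pi$ is thus contained in the given $\widehat H$-neighbourhood. ∎

## 4. Proof of Theorem B

As in [10, Proposition 5.5], we tensor two representations that are almost equal on prescribed compact sets. The new difficulty is to extract an irreducible representation when no finite decomposition is available. This is done in Steps 3 and 4.

**Step 1: reductions.** By (F1), choose a compact normal subgroup $N$ with $H/N$ second countable. Since $H$ is not metrizable, neither is $N$. So $\widehat N$ is uncountable.

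Choose $\omega_1$ distinct elements $\tau\in\widehat N$. Each $\ker\tau$ is a $G_\delta$-set in $H$. It therefore contains a compact normal subgroup $N_\tau$ of $H$ with $H/N_\tau$ second countable. Let $N'=\bigcap_\tau N_\tau$. Then $N/N'$ has uncountable dual and weight at most $\omega_1$. It is separable by (F5), and hence so is $H/N'$.

We shall prove the following statement.

> If $G$ is dense in $H$ and every compact subset of $G$ has metrizable image in $H/N'$, then $G$ does not determine $H$.

This applies to the preimage of a countable dense subgroup of $H/N'$. It also applies to every dense subgroup whose compact subsets are metrizable. So it implies the theorem.

Suppose that such a $G$ determines $H$. Let $S\subseteq\widehat H$ consist of the representations trivial on $N$. An irreducible $\sigma\notin S$ has no non-zero $N$-invariant vectors, so $\int_Nh=0$ for all $h\in P_\sigma$. Hence $S$ is open in $\widehat H$, and therefore in $\widehat G$.

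By (F4), $S=\widehat{H/N}$ is Lindelöf. It follows that
$$S=\bigcup_{j\ge1}W_j,\tag{4}$$
where each $W_j$ is a basic neighbourhood of a point of $S$, defined by a compact set $K_j\subseteq G$.

The functions defining $W_j$ factor through $H/N$. Thus (4) remains true after replacing $H$, $N$ and $K_j$ by their images modulo $N'$. We may therefore assume that $H$ has a countable dense subgroup $D$, that $\widehat N$ is uncountable, and that every $K_j$ is metrizable. We shall contradict (4).

Put $K_0=\{e\}$ and
$$\mathcal K=\{xK_jy:\ x,y\in D,\ j\ge0\}.$$
This is a countable family of compact metrizable sets. Fix also a continuous length function $\ell_0$ on $H$ that vanishes on $N$ and has $Q=\{\ell_0\le1\}$ compact. One is obtained by rescaling a compatible left-invariant metric on $H/N$.

**Step 2: states with zero mean on $N$.** For some $d$, the set $A$ of $d$-dimensional elements of $\widehat N$ is uncountable. Let $\lambda$ be the left regular representation of $H$. Every $\alpha\in A$ occurs in $\lambda|_N$, since its isotypic projection is convolution by a non-zero measure.

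Choose an orthonormal basis $e_1^\alpha,\dots,e_d^\alpha$ of a copy of $\alpha$ in $L^2(H)$, and put
$$u_{ij}^\alpha(g)=\langle\lambda(g)e_i^\alpha,e_j^\alpha\rangle,\qquad\ell_\alpha(g)=\max_i\|\lambda(g)e_i^\alpha-e_i^\alpha\|.$$
Let $p_\alpha(n)$ be the least number of Borel sets of diameter at most $1/n$ needed to cover $Q$, for the pseudometric $(\ell_\alpha+\ell_0)(x^{-1}y)$. It is finite by compactness.

The restrictions of the $u_{ij}^\alpha$, together with the sequence $p_\alpha$, define a point of the separable metrizable space
$$\prod_{K\in\mathcal K}C(K)^{d^2}\times\mathbb N^{\mathbb N}.$$
As $A$ is uncountable, there are $\alpha\in A$ and a sequence $\beta_k\in A\setminus\{\alpha\}$ whose points converge to that of $\alpha$. In particular, $\sup_kp_{\beta_k}(n)<\infty$ for every $n$.

Define
$$\psi_k=\frac1d\sum_{i,j}u_{ij}^\alpha\,\overline{u_{ij}^{\beta_k}},\qquad\psi=\frac1d\sum_{i,j}|u_{ij}^\alpha|^2.$$
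The function $\psi_k$ is the state of $\lambda\otimes\bar\lambda$ given by the unit vector $d^{-1/2}\sum_ie_i^\alpha\otimes\overline{e_i^{\beta_k}}$. Likewise $\psi$ is a state. We have:

* $\psi_k\to\psi$ uniformly on each member of $\mathcal K$;
* $\psi=1$ on $N$;
* $\int_N\psi_k=0$, by Schur orthogonality;
* $\ell_{\psi_k}\le\sqrt d\,(\ell_\alpha+\ell_{\beta_k})$, by the triangle inequality.

Put $L_k=\ell_{\psi_k}+\ell_0$ and $L=\ell_\psi+\ell_0$. These are continuous length functions. The function $L$ vanishes on $N$, and $L_k\to L$ uniformly on each member of $\mathcal K$.

We claim that
$$\inf_k\,m\{L_k\le r\}>0\qquad\text{for every }r>0.\tag{5}$$
Intersecting the two covers, we cover $Q$ by at most $p_\alpha(n)p_{\beta_k}(n)$ Borel sets of $L_k$-diameter at most $2\sqrt d/n$. One of them, say $B$, has measure at least $m(Q)/(p_\alpha(n)p_{\beta_k}(n))$. For $x\in B$ we have $x^{-1}B\subseteq\{L_k\le2\sqrt d/n\}$. This proves (5).

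**Step 3: passing to pure states.** Let $f_{k,n}$ be the probability density proportional to $\max(2^{-n}-L_k,0)$. The latter function is supported in $Q$, and left translation by $g$ changes it pointwise by at most $L_k(g)$. Hence
$$\|g\cdot f_{k,n}-f_{k,n}\|_1\le\frac{2m(Q)L_k(g)}{2^{-n-1}\,m\{L_k\le2^{-n-1}\}}\le C_nL_k(g),\tag{6}$$
where, by (5), $C_n$ is independent of $k$.

On the set of states consider the functional
$$\Lambda_k(\theta)=\int_N\theta+\sum_{n=1}^k2^n\int_Hf_{k,n}\,\ell_\theta^2\,dm,$$
with normalized Haar measure on $N$. Every term is non-negative. The functional is affine, and continuous for uniform convergence on compact sets.

Since $\ell_{\psi_k}\le2^{-n}$ on the support of $f_{k,n}$, we have $\Lambda_k(\psi_k)\le\sum_{n=1}^k2^{-n}<1$. By (F2), there is a pure state $\theta_k$ with $\Lambda_k(\theta_k)<1$. In particular $\int_N\theta_k<1$, so
$$\pi_{\theta_k}\in\widehat H\setminus S.\tag{7}$$
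Also $\int f_{k,n}\ell_{\theta_k}^2\,dm<2^{-n}$ for $n\le k$. Put $\varepsilon_n=2^{1-n/2}$. By (2), (6) and Cauchy–Schwarz,
$$\ell_{\theta_k}(g)\le\varepsilon_n+C_nL_k(g)\qquad(g\in H,\ n\le k).\tag{8}$$

**Step 4: convergence.** From now on, let $k$ run through a subsequence along which $\theta_k$ converges pointwise on $D$. The limit $\theta$ is positive definite on $D$. By (8),
$$\ell_\theta\le\varepsilon_n+C_nL\qquad\text{for every }n.$$
Thus $\theta$ is continuous on $D$ and extends to a state of $H$. The extension satisfies the same inequalities, by continuity. As $L$ vanishes on $N$, we get $\theta=1$ on $N$. Since $N$ is normal, $\pi_\theta$ is trivial on $N$.

We show that $\theta_k\to\theta$ uniformly on each $K\in\mathcal K$. Fix $n$, and cover $K$ by finitely many sets
$$\{g:C_nL(y^{-1}g)<\varepsilon_n\},\qquad y\in D.$$
Each $y^{-1}K$ belongs to $\mathcal K$. So, for large $k$, we have $C_n|L_k-L|<\varepsilon_n$ on all these finitely many translates. For $g\in K$ and a corresponding $y$, (1) and (8) give
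$$|\theta_k(g)-\theta(g)|\le3\varepsilon_n+|\theta_k(y)-\theta(y)|+2\varepsilon_n.$$
Let $k\to\infty$ and then $n\to\infty$.

**Step 5: the contradiction.** By (F3), choose an irreducible $\pi$ weakly contained in $\pi_\theta$. It is trivial on $N$, so it belongs to some $W_j=W(f_1,\dots,f_r;K_j;\varepsilon)$. By weak containment, each $f_i$ is at distance less than $\varepsilon$ on $K_j$ from an element of $P_{\pi_\theta}$.

The vectors $\pi_\theta(D)\xi_\theta$ span a dense subspace. We may therefore take that element to be a finite sum of functions
$$g\longmapsto\sum_{a,b}c_a\overline{c_b}\,\theta(x_b^{-1}gx_a),\qquad x_a\in D.$$
Replacing $\theta$ by $\theta_k$ produces elements of $P_{\pi_{\theta_k}}$. By Step 4, they converge to the original functions uniformly on $K_j$. Thus $\pi_{\theta_k}\in W_j\subseteq S$ for large $k$, contradicting (7). ∎

**Remark.** A well-known example shows that σ-compactness cannot be omitted. Topologize $H=(\mathbb Z/4)^{\omega_1}$ so that $2H$, with its product topology, is open. A dense subgroup $G$ satisfies $G+2H=H$. Then $2G=2H$, so $G=H$. Thus $H$ is determined but not metrizable.

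## 5. Proof of Theorem C

Write $z$ for the character $(x,z)\mapsto z$ of $H\times\mathbb T$, and regard representations of $H$ as representations of $H\times\mathbb T$. Evaluation at $(e,1)$ and $(e,-1)$ shows that
$$\pi\otimes z\text{ is not in the closure of }\widehat H\text{ in }\widehat{H\times\mathbb T}\qquad(\pi\in\widehat H).\tag{9}$$
Fix $\omega\in\mathbb T$ of infinite order. The convexity argument in the next lemma comes from [10, Theorem 6.5].

**Lemma 5.1.** *Let $\Gamma$ be a countable dense subgroup of a topological group $H$. Let $\psi:\Gamma\to\mathbb T$ be a homomorphism with $\psi(\gamma_k)=\omega$ for some sequence $\gamma_k\to e$. Then the graph $G$ of $\psi$ is dense in $H\times\mathbb T$.*

*Suppose that $f,f_j\in C(H)$ are uniformly bounded and $f_j\to\psi f$ pointwise on $\Gamma$. Then, on each compact $K\subseteq G$, the function $zf$ is a uniform limit of convex combinations of the $f_j$.*

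*Proof.* The closure of $G$ contains $(e,\omega)$, hence $\{e\}\times\mathbb T$, hence $\Gamma\times\mathbb T$. So $G$ is dense.

On $K$, the $f_j$ converge pointwise to the continuous function $zf$. By dominated convergence, they converge weakly in $C(K)$. Now apply Mazur's theorem. ∎

**Lemma 5.2.** *A non-abelian connected solvable Lie group $H$ has an irreducible representation $\pi$ and a continuous character $\chi\ne1$ with $\pi\otimes\chi\cong\pi$.*

*Proof.* Such a pair can be pulled back from a quotient. So we may replace $H$ by a non-abelian Lie quotient of least dimension. By solvability, $H$ has a non-trivial closed connected abelian normal subgroup. Let $A$ be one of least dimension. Then $H/A$ is abelian.

Suppose first that $A$ is central. By the Gelfand–Raikov theorem, there are an irreducible $\pi$ and elements $h,g_0$ with $\pi(hg_0h^{-1}g_0^{-1})\ne I$. Since commutators are central, the equation $\pi(hgh^{-1}g^{-1})=\chi(g)I$ defines a non-trivial character $\chi$. We have $\pi(h)\pi(g)\pi(h)^{-1}=\chi(g)\pi(g)$, as required.

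Suppose now that $A$ is not central. Its maximal torus is normal in the connected group $H$, hence central, hence trivial by minimality. So $A$ is a real vector space on which the abelian group $H/A$ acts irreducibly and non-trivially. We may therefore identify $A$ with $\mathbb R$ or $\mathbb C$, with $g\in H$ acting as multiplication by a scalar $a(g)$.

Choose $h$ with $a(h)\ne1$, and let $Z$ be its centralizer. Every conjugate of $h$ lies in $Ah$. Since $1-a(h)$ is invertible, each element of $Ah$ equals $vhv^{-1}$ for exactly one $v\in A$. Hence $H=A\rtimes Z$.

Consequently $H$ has the quotient $A\rtimes M$, where $M=Z/(Z\cap\ker a)$ is a non-trivial connected abelian Lie group. Represent this quotient on $L^2(M)$ by
$$(\pi(v,t)\xi)(x)=\exp\!\big(i\operatorname{Re}(a(x)^{-1}v)\big)\,\xi(t^{-1}x).$$
The exponential functions separate the points of $M$, so they generate the von Neumann algebra $L^\infty(M)$. An operator commuting with $\pi$ is thus a translation-invariant multiplication operator, and hence a scalar. So $\pi$ is irreducible.

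For any non-trivial character $\chi$ of $M$, multiplication by $\chi$ gives an equivalence between $\pi$ and $\pi\otimes\chi$. ∎

*Proof of C(1).* If $H$ is abelian, apply Theorem A. Otherwise take $\pi$ and $\chi$ from Lemma 5.2.

The map $\chi:H\to\mathbb T$ is open. We can therefore choose inductively $\gamma_k\to e$ such that the numbers $\chi(\gamma_k)$ are multiplicatively independent. Let $\Gamma$ be a countable dense subgroup containing all $\gamma_k$. Since $\mathbb T$ is divisible, there is an abstract homomorphism $\vartheta:\chi(\Gamma)\to\mathbb T$ sending every $\chi(\gamma_k)$ to $\omega$. Let $G$ be the graph of $\psi=\vartheta\circ\chi|_\Gamma$.

By Kronecker's theorem, there are integers $n_j$ with $t^{n_j}\to\vartheta(t)$ for all $t$ in the countable group $\chi(\Gamma)$. For $f\in P_\pi$, the functions $\chi^{n_j}f$ lie in $P_\pi$ and converge pointwise to $\psi f$ on $\Gamma$.

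As $P_\pi$ is convex, Lemma 5.1 shows that every neighbourhood of $\pi\otimes z$ in $\widehat G$ contains $\pi$. By (9), the dense subgroup $G$ does not determine $H\times\mathbb T$. ∎

*Proof of C(2).* If $H$ is metrizable and SIN, so is every closed subgroup of $H\times\mathbb T$, and Theorem A applies.

Conversely, suppose all these subgroups are determined. Since $H$ is σ-compact, it is metrizable by Theorem B. By the Gleason–Yamabe theorem, $H$ has arbitrarily small compact normal subgroups $N$ such that $H/N$ is a Lie group with finitely many components. It suffices to prove that each such $H/N$ is SIN.

Let $R$ be a closed connected solvable subgroup of $H/N$. By (F6), $R\times\mathbb T$ is determined. By C(1), $R$ is abelian. Taking closures of analytic subgroups, we conclude that every solvable subalgebra of the Lie algebra $\mathfrak h$ of $H/N$ is abelian.

Let $\mathfrak r$ be the radical of $\mathfrak h$. For every $X\in\mathfrak h$, the subalgebra $\mathbb RX+\mathfrak r$ is solvable. So $\mathfrak r$ is central. The Levi factor is compact, since otherwise its Iwasawa subalgebra $\mathfrak a+\mathfrak n$ would be solvable and non-abelian.

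Hence $\operatorname{Ad}(H/N)$ is compact and preserves an inner product. The exponentials of small balls form a base of invariant neighbourhoods. ∎

*Proof of C(3).* Let $H=F_2^{\mathbb N}$, and let $\Gamma$ be the subgroup of finitely supported elements. Choose a character $\chi$ of $F_2$ taking the value $\omega$. Put $\psi_j(x)=\prod_{i\le j}\chi(x_i)$. On $\Gamma$, these characters converge pointwise to a homomorphism $\psi$ satisfying the hypothesis of Lemma 5.1. Let $G$ be its graph.

By Yoshizawa's theorem [18], $F_2$ has an irreducible representation $\sigma$ that weakly contains every representation of $F_2$. Let $\sigma_n\in\widehat H$ be the outer tensor product of $n$ copies of $\sigma$, acting through the first $n$ coordinates. It weakly contains $\psi_1,\dots,\psi_n$.

On a compact subset of $G$, Lemma 5.1 approximates $z$ by a convex combination of $\psi_1,\dots,\psi_n$ for some $n$, and hence by an element of $P_{\sigma_n}$. So $z$ lies in the closure of $\{\sigma_n:n\ge1\}$ in $\widehat G$. Now apply (9). ∎

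## 6. Proof of Theorem D

Let $G$ be precompact, so that its irreducible representations are finite-dimensional. For a family $\mathcal F$ of representations, write $\rho\in\operatorname{cl}\mathcal F$ if every basic Fell neighbourhood of $\rho$ contains a member of $\mathcal F$.

Thus $1\in\operatorname{cl}\mathcal F$ means the following: for each compact $K$ and each $\varepsilon>0$, some member of $\mathcal F$ has a state $\varphi$ with $\ell_\varphi<\varepsilon$ on $K$.

We adapt the tensor-product method familiar from Wang's theorem on isolated points in the duals of locally compact groups [17], [4, §1.2].

**Lemma 6.1.** *For $\rho\in\widehat G$, we have $\rho\in\operatorname{cl}\mathcal F$ if and only if $1\in\operatorname{cl}\{\sigma\otimes\bar\rho:\sigma\in\mathcal F\}$.*

*Proof.* Let $d=\dim\rho$. Identify tensors with Hilbert–Schmidt operators. The second condition then says that there is a net of finite multiples $\sigma_i$ of members of $\mathcal F$, and operators $T_i:\mathcal H_\rho\to\mathcal H_{\sigma_i}$, such that
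$$\operatorname{Tr}T_i^*T_i\to d,\qquad\sigma_i(g)T_i-T_i\rho(g)\to0\ \text{ uniformly on compact sets}.\tag{10}$$

Assume (10). Every cluster point of the net $T_i^*T_i$ commutes with $\rho$ and has trace $d$. Hence $T_i^*T_i\to I$. For every $v$, it follows that $\langle\sigma_i(g)T_iv,T_iv\rangle\to\langle\rho(g)v,v\rangle$ uniformly on compact sets. So $\rho\in\operatorname{cl}\mathcal F$.

Conversely, let $\rho\in\operatorname{cl}\mathcal F$ and fix a unit vector $v\in\mathcal H_\rho$. There are finite multiples $\sigma_i$ of members of $\mathcal F$, and vectors $\xi_i$, whose diagonal coefficients converge to that of $v$ uniformly on compact sets. Choose $g_1,\dots,g_d\in G$ such that the vectors $\rho(g_j)v$ form a basis. Define
$$T_i\rho(g_j)v=\sigma_i(g_j)\xi_i.$$
Convergence of the Gram matrices gives $T_i^*T_i\to I$.

Write $\rho(gg_j)v=\sum_kc_{jk}(g)\rho(g_k)v$. The functions $c_{jk}$ are bounded. Expanding in coefficients shows that
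$$\Big\|\sigma_i(gg_j)\xi_i-\sum_kc_{jk}(g)\sigma_i(g_k)\xi_i\Big\|^2$$
converges, uniformly on compact sets, to the same expression for $(\rho,v)$, which is zero. This proves (10). ∎

*Proof of Theorem D.* Fix $\rho\in\widehat G$ of dimension $d$. We show that $\rho$ is isolated if and only if $1$ is. This gives (1)⇔(2).

Suppose $\rho$ is not isolated. By the lemma,
$$1\in\operatorname{cl}\{\sigma\otimes\bar\rho:\sigma\in\widehat G\setminus\{\rho\}\}.$$
Every irreducible summand $\tau$ of such a $\sigma\otimes\bar\rho$ is non-trivial. It also satisfies $\sigma\subseteq\tau\otimes\rho$, so $\dim\tau\ge(\dim\sigma)/d$. There are therefore at most $d^2$ summands.

A state $\varphi$ of $\sigma\otimes\bar\rho$ is thus a convex combination of at most $d^2$ states of non-trivial irreducible representations. One of them, $\varphi'$, has weight at least $d^{-2}$. Then $\ell_{\varphi'}\le d\,\ell_\varphi$ everywhere. Hence $1$ is not isolated.

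Suppose $1$ is not isolated. The space $\widehat G$ is $T_1$ [10, Lemma 3.4]. So $1$ lies in the closure of the set of irreducible $\tau$ not contained in $\rho\otimes\bar\rho$. For each such $\tau$, choose an irreducible $\sigma\subseteq\tau\otimes\rho$. Then $\tau\subseteq\sigma\otimes\bar\rho$, and so $\sigma\ne\rho$. By the lemma, $\rho$ is not isolated.

(1)⇒(3). Since $1$ is isolated, there are a symmetric compact $K\ni e$ and $\varepsilon>0$ such that $\min_K\operatorname{Re}\varphi\le1-\varepsilon$ for every state $\varphi$ of every non-trivial $\sigma\in\widehat G$.

The states of a fixed $\sigma$ form a finite-dimensional compact convex set. By the minimax theorem, there is a probability measure $\mu$ on $K$ with $\operatorname{Re}\int\varphi\,d\mu\le1-\varepsilon$ for all of them. Let $\check\mu$ be its image under inversion, and put
$$\nu=\tfrac12\delta_e+\tfrac14(\mu+\check\mu).$$
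Then $0\le\sigma(\nu)\le(1-\varepsilon/2)I$. Choose $n$ with $(1-\varepsilon/2)^n\le1/2$. The measure $\nu^{*n}$ is supported on $K^n$, which does not depend on $\sigma$. This proves (3).

(3)⇒(2). Suppose $\sigma\ne1$ and $h\in P_\sigma$ is within $1/4$ of $1$ on $K\cup\{e\}$. Then
$$\tfrac34\le\Big|\int h\,d\mu_\sigma\Big|\le\tfrac12h(e)\le\tfrac58,$$
which is impossible. So $1$ is isolated. ∎

The following consequence was proved for abelian groups in [6].

**Corollary 6.2.** *Suppose $G_i$ determines the compact group $H_i$ for each $i$ in an arbitrary index set. Then every subgroup of $\prod_iH_i$ containing $\bigoplus_iG_i$ determines $\prod_iH_i$.*

*Proof.* Choose $K_i\subseteq G_i$ as in D(3). The set $\{e\}\cup\bigcup_iK_i$ is compact, because each neighbourhood of $e$ contains all but finitely many $K_i$. A non-trivial irreducible representation of the product restricts, on some $H_i$, to a multiple of a non-trivial irreducible representation. So this set satisfies D(3). ∎

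## 7. Proof of Theorem E

*Proof of E(1).* Let $H$ be an infinite compact group with normalized Haar measure $m$. It suffices to find a probability measure $\mu$, with support $K$, such that
$$\sup_{\sigma\in\widehat H\setminus\{1\}}\|\sigma(\mu)\|\le\tfrac12,\qquad m\big((K\cup K^{-1})^k\big)=0\quad(k\ge1).\tag{11}$$

Indeed, $G=\langle K\rangle$ is then σ-compact and null. It is dense, since otherwise $L^2(H/\overline G)$ would contain a non-trivial irreducible representation with a non-zero $G$-fixed vector. A representation $\pi$ of $G$ without non-zero invariant vectors extends to a direct sum of non-trivial irreducible representations of $H$, so $\|\pi(\mu)\|\le1/2$. Thus $(K,1/2)$ is a Kazhdan pair for $G$.

Property (11) lifts from a quotient $H/N$ to $H$ by averaging over $N$. By the Peter–Weyl theorem, $H$ has an infinite quotient that is either a Lie group or a metrizable profinite group. We may assume that $H$ itself is of one of these types.

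Then $H$ has a base of compact symmetric invariant neighbourhoods $V$ of $e$ with $m(V)\to0$ and
$$m(V^k)\le B_k\,m(V),$$
where $B_k$ is independent of $V$. Take small balls for a bi-invariant Riemannian metric in the first case, and open normal subgroups in the second.

Let $m_V$ be normalized Haar measure on $V$, and write $\sigma(m_V)=c_V(\sigma)I$. Plancherel's formula gives
$$\sum_\sigma(\dim\sigma)^2|c_V(\sigma)|^2=1/m(V).\tag{12}$$

We use random sampling, as in the Alon–Roichman theorem [1]. The tool is the matrix Hoeffding inequality [16, Theorem 1.3], applied to Hermitian dilations. It says that independent centred $D\times D$ random matrices $X_j$ with $\|X_j\|\le2$ satisfy
$$\Pr\Big(\Big\|\frac1M\sum_{j=1}^MX_j\Big\|\ge\eta\Big)\le2De^{-M\eta^2/32}.\tag{13}$$

Put $\mu_0=m$, $V_0=H$ and $\eta_n=2^{-n}/6$. Suppose a probability measure $\mu_{n-1}$ has been constructed such that $\sigma\mapsto\|\sigma(\mu_{n-1})\|$ vanishes at infinity on $\widehat H$. For all sufficiently small $V$, we have $V^2\subseteq V_{n-1}$ and
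$$\sup_\sigma|1-c_V(\sigma)|\,\|\sigma(\mu_{n-1})\|\le\eta_n.\tag{14}$$

By (12), the direct sum of all $\sigma$ with $|c_V(\sigma)|>\eta_n$ has dimension at most $1/(\eta_n^2m(V))$. Apply (13) to this direct sum, sampling from $\mu_{n-1}$. We obtain a probability measure $\nu$ on a finite set $E\subseteq\operatorname{supp}\mu_{n-1}$ such that
$$|E|\le1+32\eta_n^{-2}\log\frac2{\eta_n^2m(V)},$$
and $\|\sigma(\nu)-\sigma(\mu_{n-1})\|\le\eta_n$ whenever $|c_V(\sigma)|>\eta_n$. Together with (14), this gives
$$\sup_\sigma\|\sigma(\nu*m_V)-\sigma(\mu_{n-1})\|\le3\eta_n.\tag{15}$$

The bound on $|E|$ is logarithmic in $1/m(V)$. So we can take $V$ small enough that also
$$(2|E|)^kB_{2k}\,m(V)\le1/n\qquad(1\le k\le n).$$
Set $V_n=V$, $E_n=E$ and $\mu_n=\nu*m_V$. By (12), $\|\sigma(\mu_n)\|$ vanishes at infinity, so the induction continues.

Let $\mu$ be a weak-* cluster point of $(\mu_n)$. Since $\sum_n3\eta_n=1/2$, (15) gives the first part of (11). For $j\ge n$,
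$$\operatorname{supp}\mu_j\subseteq E_nV_nV_{n+1}\cdots V_j\subseteq E_nV_n^2.$$
Hence $K\subseteq E_nV_n^2$. As $V_n$ is symmetric and invariant,
$$(K\cup K^{-1})^k\subseteq(E_n\cup E_n^{-1})^kV_n^{2k}.$$
The right-hand side has measure at most $1/n$ for every $n\ge k$. This proves (11). ∎

*Proof of E(2).* We use a chain topology of the kind considered by Pestov [15]. Put
$$X_k=\Big\{(g_n)\in\prod_{n\ge1}U(n):\ \operatorname{rank}(g_n-I)\le k\text{ for all }n\Big\}.$$
These sets are compact and symmetric, and $X_kX_l\subseteq X_{k+l}$. Give $G=\bigcup_kX_k$ the inductive limit topology. By the standard properties of $k_\omega$-spaces, $G\times G$ is the inductive limit of the $X_k\times X_k$, and every compact subset of $G$ lies in some $X_k$. In particular, $G$ is a Hausdorff topological group.

The coordinate representations $\sigma_n:G\to U(n)$ are irreducible. The normalized trace of $\sigma_n$ belongs to $P_{\sigma_n}$ and is within $2k/n$ of $1$ on $X_k$. So $\sigma_n\to1$ in the Fell topology.

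On the other hand, for each $\xi\in\mathbb C^n$, the set $X_1$ contains both $e$ and an element sending $\xi$ to $-\xi$. Hence
$$\max_{g\in X_1}|1-\langle\sigma_n(g)\xi,\xi\rangle|\ge1.$$
So $\sigma_n$ does not converge to $1$ in the topology defined by single coefficients. ∎
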